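\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\glin}{g_{\mathrm{lin}}}

\begin{document}

\title{Linear solvability for networks of bounded rank or large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple unicast network can be viewed as a digraph, whose rank plays the role of the number of source-destination pairs. Gadouleau proved that digraphs of rank two, and digraphs whose minimum in-degree equals their rank, are solvable over all sufficiently large fields. In this paper, we go further in both directions. Solvability in rank two is known to be witnessed by a finite list of subnetworks. We prove that scalar linear solvability is witnessed by a finite list in every rank $r$, and that the same list serves all fields. Consequently, the field size needed by any linearly solvable network is bounded in terms of $r$ alone, and for fixed $r$ linear solvability over an unspecified finite field can be decided in polynomial time. We then prove that a digraph on $n$ vertices with minimum in-degree $\delta$ has linear guessing number at least $\delta$ over every finite field of size at least $\min\{\delta+1,n-\delta\}$. If $\delta=r$, the digraph is linearly solvable over every finite field of size at least $\min\{r,n-r\}$, and it is solvable over all alphabets when this minimum is at most three.
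\end{abstract}

\section{Introduction} \label{sec:intro}

In network coding \cite{ACLY00}, a node may send any function of the symbols it has received. A network is solvable over an alphabet if these functions can be chosen so that every destination obtains the message it requests. Solvability is undecidable in general \cite{Li23}, and it is NP-hard for scalar linear codes \cite{LL04}. The set of fields which admit a linear solution may depend on the characteristic \cite{DFZ07}, and it need not be monotone in the field size even for multicast networks \cite{SYLL15}. A multiple unicast network is conveniently replaced by the digraph in which each source is merged with its destination \cite{Rii07, GR11}. The role of the number of pairs is then played by the rank of the closure operator of that digraph \cite{Gad13}, which is the minimum size of a feedback vertex set.

Gadouleau \cite[Theorem 3]{Gad13} exhibited two solvable classes. The first consists of the digraphs of rank two, which he solved over all sufficiently large alphabets. This class is now completely understood: a solution can always be carried by one of finitely many configurations \cite{WS10, Ong17}, and it exists over every alphabet \cite[Theorem 1]{Ong17}. From rank three onwards, solvability is no longer automatic. The undirected pentagon is not solvable, while the Fano network \cite{DFZ07} has three pairs and is linearly solvable only in characteristic two. The statement which can survive in higher rank is therefore the finiteness of the list of configurations. This amounts to a bound on the number of coding nodes. Such bounds are known for multicast \cite{LSB06} and for two unit-rate sessions \cite{SCFY10}. For any fixed number of pairs, Iwama {\em et al.} \cite{INPRY08} obtained a bound, and hence a polynomial time algorithm, provided that the size of the field is also fixed.

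The second class consists of the digraphs whose minimum in-degree $\delta$ equals their rank $r$. These are solved in \cite{Gad13} over all sufficiently large fields by means of MDS codes of length $n$, the number of vertices. The same codes show that any digraph has guessing number at least $\delta$ over $\F_q$ for $q \ge n-1$ \cite[Proposition 5]{GR11}; in index coding, this is the partial clique scheme \cite{BK06}. When $\delta = r$, the multicast algorithm of Jaggi {\em et al.} \cite{JSC+05} also applies, and it requires $q \ge r$.

In this paper, we extend the results on both classes.
\begin{itemize}
	\item We prove that a minimal linear code on a network with $r$ pairs has $2^{O(r^6 \log r)}$ coding nodes, whatever the field (Theorem \ref{th:nodes}). Thus every rank has a finite list of configurations, valid for all fields simultaneously. This removes the dependence on the field from \cite{INPRY08}.

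	\item It follows that ``sufficiently large'' depends only on the rank. There is a number $Q(r)$ such that any digraph of rank $r$ which is linearly solvable over all sufficiently large finite fields is so over all finite fields of size at least $Q(r)$, and any which is linearly solvable over some finite field is so over a field of size at most $Q(r)$. For fixed $r$, both properties can be decided in polynomial time (Corollary \ref{cor:spectra}).

	\item With no hypothesis on the rank, we prove that the linear guessing number is at least $\delta$ as soon as $q \ge \min\{\delta+1, n-\delta\}$ (Theorem \ref{th:degree}). In particular, $q \ge n/2$ always suffices.

	\item If $\delta = r$, we obtain a linear solution for all $q \ge \min\{r, n-r\}$, and a solution over every alphabet if $r \le 3$ or $n - r \le 3$ (Theorem \ref{th:rank}). This includes fields over which the messages cannot be linearly multicast.
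\end{itemize}

Two natural statements are not proved here. We do not know whether the list remains finite for nonlinear codes, nor whether $\delta = r$ implies solvability over every alphabet when $\min\{r,n-r\} \ge 4$.

Section \ref{sec:preliminaries} fixes the notation. Networks of bounded rank are studied in Section \ref{sec:bounded}, and the minimum degree condition in Section \ref{sec:degree}. One case analysis is postponed to the Appendix.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Digraphs and solvability}

Let $D$ be a digraph on a set $V$ of $n$ vertices, possibly with loops but without repeated arcs. We write $v^-$ for the in-neighbourhood of $v$ and $\delta$ for the minimum in-degree, and we identify a singleton with its element. The {\em rank} $r$ of $D$ is the minimum size of a feedback vertex set.

A {\em protocol} over a finite alphabet $A$ is a map $A^V \to A^V$ whose coordinate $v$ only depends on the coordinates in $v^-$. It has at most $|A|^r$ fixed points, and $D$ is {\em solvable} over $A$ if this bound is attained. This is equivalent to the solvability of the closure operator of $D$ \cite{Gad13}. The {\em linear guessing number} $\glin(D,q)$ is the largest dimension of the space of fixed points of an $\F_q$-linear protocol over $\F_q$. We say that $D$ is {\em linearly solvable} over $\F_q$ if $\glin(D,q) = r$, and we call the set of such prime powers $q$ the {\em spectrum} $\Sp(D)$. Solutions over $A$ and $A'$ combine into a solution over $A \times A'$. Hence a digraph whose spectrum contains all primes is solvable over all alphabets.

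\subsection{Networks and linear codes}

A {\em network with $r$ pairs} ($r \ge 1$) is a finite acyclic digraph, in which repeated arcs are allowed, with sources $s_1,\ldots,s_r$ of in-degree zero and destinations $d_1,\ldots,d_r$ of out-degree zero. The other vertices are {\em intermediate}. A {\em code} over a field $\F$ assigns a coefficient $c(e) \in \F$ to each arc $e$; every vertex other than a source transmits the corresponding linear combination of its incoming symbols. The {\em support} of the code is formed by the arcs with nonzero coefficients. A {\em coding node} is an intermediate vertex with in-degree at least two in the support.

The {\em weight} of a path is the product of its coefficients. The {\em transfer matrix} of the code is the $r \times r$ matrix $M$ where $M_{ij}$ is the total weight of the paths from $s_j$ to $d_i$. The code is a {\em solution} if $M$ is the identity, and the spectrum $\Sp(N)$ of a network $N$ is the set of all $q$ such that $N$ has a solution over $\F_q$. Subdividing an arc does not change the set of possible transfer matrices.

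Let $D$ have rank $r$. Splitting each vertex of a minimum feedback vertex set into a source and a destination yields a network $N$ with $r$ pairs. The linear protocols of $D$ are the codes on $N$, and their fixed points correspond to the vectors fixed by $M$. Therefore $\Sp(D) = \Sp(N)$.

\subsection{Classical results}

We denote linear spans by $\langle \cdot \rangle$. We shall often use the fact that a finite vector space over $\F_q$ is not the union of $q$ or fewer proper subspaces. Besides Menger's theorem, we need two results on graphs. By Brooks's theorem \cite{Bro41}, a connected simple graph of maximum degree at most four is $4$-colourable unless it is $K_5$. By the theorem of Fortune, Hopcroft and Wyllie \cite{FHW80}, for any fixed digraph $B$ one can decide in polynomial time whether an acyclic digraph contains a subdivision of $B$ in which the vertices of $B$ have prescribed images.

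\section{Networks of bounded rank} \label{sec:bounded}

\subsection{Definition and main results}

\begin{definition}
A code is {\em minimal} if no code over the same field with the same transfer matrix has a support strictly contained in its own.
\end{definition}

Any transfer matrix is attained by a minimal code. In the support of a minimal code, every arc lies on a path from a source to a destination.

\begin{theorem} \label{th:nodes}
Let $f(r) := (12 r^6)^{r^6}$. Over any field, a minimal code on a network with $r$ pairs has fewer than $f(r)$ coding nodes, and all in-degrees in its support are at most $r^2$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first derive its consequences. Let $\mathcal{B}_r$ be the set of networks with $r$ pairs, at most $7r^2 f(r)$ arcs and no isolated vertices. It is finite up to isomorphism. We say that $N$ {\em contains} $B$ if some subdivision of $B$ is a subgraph of $N$, with the same sources and destinations in the same order.

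\begin{corollary} \label{cor:list}
For any field $\F$, a network with $r$ pairs has a solution over $\F$ if and only if it contains a member of $\mathcal{B}_r$ which has a solution over $\F$.
\end{corollary}

\begin{IEEEproof}
The condition is clearly sufficient. Conversely, consider the support of a minimal solution. Counting its arcs by their heads and by their tails gives
$$
	\sigma := \sum_{v \text{ not a source}} (\mathrm{indeg}(v) - 1) = \sum_{v \text{ not a destination}} (\mathrm{outdeg}(v) - 1),
$$
where all terms are nonnegative. Theorem \ref{th:nodes} yields $\sigma \le r^2(f(r) + r) \le 2r^2 f(r)$. Suppress all the intermediate vertices with in-degree and out-degree one. At most $2\sigma$ intermediate vertices remain, and hence at most $r + 3\sigma \le 7r^2f(r)$ arcs.
\end{IEEEproof}

\begin{corollary} \label{cor:spectra}
For every $r$, the following hold.
\begin{enumerate}
	\item The digraphs of rank $r$ have only finitely many distinct spectra.

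	\item There exists $Q(r)$ such that for every digraph $D$ of rank $r$, if $\Sp(D)$ is not empty then it contains some $q \le Q(r)$, and if $\Sp(D)$ contains all sufficiently large prime powers then it contains all prime powers $q \ge Q(r)$.

	\item There is a polynomial time algorithm which, given a digraph of rank $r$, determines which of these spectra it has.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
By Corollary \ref{cor:list}, $\Sp(N)$ is the union of the sets $\Sp(B)$ over all $B \in \mathcal{B}_r$ contained in $N$. This gives the first claim, which implies the second. For the third, find a feedback vertex set of size $r$ by exhaustive search and form $N$. For each $B \in \mathcal{B}_r$, try the polynomially many images of its vertices and apply \cite{FHW80}. The members of $\mathcal{B}_r$ found in this way determine the spectrum through a finite table, which only depends on $r$.
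\end{IEEEproof}

\subsection{Three lemmas}

The proof of Theorem \ref{th:nodes} has three steps. The support of a minimal code is narrow. If it is also long, then it contains a stretch in which a fixed set of disjoint paths is interconnected in the same way many times. Finally, whatever this stretch computes can be computed with fewer arcs. There is one lemma for each step.

\begin{lemma} \label{lem:width}
In the support of a minimal code, any set $X$ of arcs, no two of which lie on a common path, satisfies $|X| \le r^2$.
\end{lemma}

\begin{IEEEproof}
Keep the coefficients outside $X$ fixed. Any path of the support uses at most one arc of $X$, so the transfer matrix has the form $M_0 + \sum_{e \in X} c(e) M_e$, where $M_0$ and the $M_e$ do not depend on the coefficients on $X$. If $|X| > r^2$, there is a nontrivial relation $\sum_{e \in X} \lambda_e M_e = 0$. Subtracting a suitable multiple of $(\lambda_e)$ from $(c(e))$ cancels a coefficient and preserves the transfer matrix, which contradicts minimality.
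\end{IEEEproof}

Given a row of blocks, a {\em segment} is a nonempty union of consecutive blocks.

\begin{lemma} \label{lem:homogeneous}
Consider a row of $\ell^h$ blocks. Let $\psi$ be an order-preserving or order-reversing map from its segments, ordered by inclusion, to a poset with no chain of more than $h$ elements. Then some segment $I$ can be divided into $\ell$ consecutive segments $I_1,\ldots,I_\ell$ with $\psi(I_t) = \psi(I)$ for all $t$.
\end{lemma}

\begin{IEEEproof}
Divide the row into $\ell$ segments with equally many blocks. If this division is not as required, pass to a segment on which $\psi$ takes a different value, and repeat. After $h$ failures we would have a chain of $h+1$ values.
\end{IEEEproof}

Let $\beta$ be a set of ordered pairs of distinct elements of $\{1,\ldots,k\}$, and let $\preceq$ be its reflexive and transitive closure. A {\em $\beta$-operation} on $\F^k$ is either a diagonal matrix, possibly singular, or an addition $x_j \gets x_j + \lambda x_i$ with $(i,j) \in \beta$ and $\lambda \in \F$. The next lemma combines Gaussian elimination with the familiar device of computing through registers which are already in use, as in \cite{BC92}.

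\begin{lemma} \label{lem:factor}
If $T$ is a $k \times k$ matrix such that $T_{ji} = 0$ unless $i \preceq j$, then $T$ is a product of at most $9k^3$ $\beta$-operations.
\end{lemma}

\begin{IEEEproof}
We first show that $x_j \gets x_j + \lambda x_i$ takes at most $4k$ operations whenever $i \preceq j$ and $i \ne j$. Let $i = i_0, i_1, \ldots, i_l = j$ be a shortest path in $\beta$; we may assume $l \ge 2$. For $h \in \{0,1\}$, add $x_{i_t}$ to $x_{i_{t+1}}$ for $t = h, \ldots, l-2$ in turn, add $\mu x_{i_{l-1}}$ to $x_j$, and undo the former additions in reverse order. This takes fewer than $2k$ operations, and its only effect is to add $\mu(x_{i_h} + \cdots + x_{i_{l-1}})$ to $x_j$. It suffices to do this for $(h,\mu) = (0,\lambda)$ and for $(h,\mu) = (1,-\lambda)$.

We now compute $x \mapsto Tx$ in place. Treat the equivalence classes of $\preceq$ one by one, each class before all those strictly below it. Let $C$ be the current class. The submatrix $T_{CC}$ can be made diagonal by at most $2|C|^2$ row and column additions. Hence $x_C \gets T_{CC}\, x_C$ takes one diagonal matrix and at most $2|C|^2$ additions within $C$. Next, add $T_{ji} x_i$ to $x_j$ for all $j \in C$ and all $i$ strictly below $C$. These $x_i$ still have their initial values, so that $x_C$ now has its final value. The class has used at most $2|C|^2 + |C|(k - |C|) \le 2k|C|$ additions. Altogether, we need at most $2k^2 \cdot 4k + k \le 9k^3$ operations.
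\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:nodes}} \label{sec:proof}

\begin{IEEEproof}
The bound on the in-degrees follows from Lemma \ref{lem:width}. Let $R := r^2$ and $L := 12R^3$, so that $f(r) = L^{R^3}$. Suppose that a minimal code $c$ with transfer matrix $M$ has at least $f(r)$ coding nodes. Delete the arcs outside its support and the isolated intermediate vertices. Every code with transfer matrix $M$ is now nonzero on all arcs, and this property is preserved by subdivision. We shall construct a code which violates it.

{\em Layers.} Order the intermediate vertices topologically as $v_1,\ldots,v_m$. Place the sources in layer $0$, the vertex $v_t$ in layer $t$, and the destinations in layer $m+1$. Subdivide the arcs so that every arc joins two consecutive layers. By Lemma \ref{lem:width}, at most $R$ arcs join any two consecutive layers, so each layer has at most $R$ vertices.

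For $a < b$, the {\em interval} $I = [a,b]$ is the subgraph induced by the layers $a,\ldots,b$. A path {\em crosses} $I$ if it goes from layer $a$ to layer $b$. Let $\kappa(I)$ be the maximum number of vertex-disjoint paths crossing $I$. Then $1 \le \kappa(I) \le R$, and $J \subseteq I$ implies $\kappa(J) \ge \kappa(I)$. The coding nodes lie in distinct layers, so we can choose $L^{R^3}$ consecutive intervals, each of which contains two arcs with a common head. We use them as blocks. (Consecutive intervals share one layer but no arcs.)

{\em A homogeneous interval.} Apply Lemma \ref{lem:homogeneous} to $\kappa$, with $h = R$ and $\ell = L^{R^2}$. We obtain an interval $I^*$ divided into $L^{R^2}$ parts, such that $\kappa$ takes the same value $k$ on $I^*$ and on each part. Fix disjoint paths $P_1,\ldots,P_k$ crossing $I^*$. For $i \ne j$, a {\em bridge} from $i$ to $j$ is a path from a vertex of $P_i$ to a vertex of $P_j$ with no internal vertex on $P_1 \cup \cdots \cup P_k$. For $J \subseteq I^*$, let $\beta(J)$ be the set of pairs $(i,j)$ such that $J$ contains a bridge from $i$ to $j$.

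This map is order-preserving, and a chain of such sets of pairs has at most $k^2 - k + 1 \le R^2$ elements. Apply Lemma \ref{lem:homogeneous} again, with the parts of $I^*$ as blocks, $h = R^2$ and $\ell = L$. We obtain an interval $I$ divided into $I_1,\ldots,I_L$ with
$$
	\beta(I_t) = \beta(I) =: \beta \quad \mbox{and} \quad \kappa(I_t) = k \quad \mbox{for all } t.
$$
The second equality holds because $I_t$ lies in $I^*$ and contains one of its parts.

{\em Factorising the transfer matrix.} By Menger's theorem, there is a set $S$ of $k$ vertices of $I_1$ which meets all paths crossing $I_1$. It consists of exactly one vertex $p_i$ on each $P_i$. Similarly, there is such a set $S' = \{p'_1,\ldots,p'_k\}$ for $I_L$. Let $P'_i$ be the subpath of $P_i$ from $p_i$ to $p'_i$.

Call a path {\em initial} if it starts at a source and meets $S$ exactly in its last vertex. Call it {\em final} if it ends at a destination and meets $S'$ exactly in its first vertex. Every path from a source to a destination splits uniquely into an initial path, a path from $S$ to $S'$, and a final path. Therefore,
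\begin{equation} \label{eq:factor}
	M = M_{\mathrm{fin}}\, T\, M_{\mathrm{ini}},
\end{equation}
where $M_{\mathrm{ini}}$ and $M_{\mathrm{fin}}$ record the total weights of the initial and final paths, and $T_{ji}$ is the total weight of all paths from $p_i$ to $p'_j$. Such a path lies in $I$. Cutting it at its vertices on $P_1 \cup \cdots \cup P_k$ shows that $i \preceq j$. By Lemma \ref{lem:factor}, and since $9k^3 \le L - 3$, we can write
$$
	T = T_{L-1} \cdots T_3 T_2,
$$
where each $T_t$ is a $\beta$-operation and $T_2$ is the identity.

We claim that the tail $x$ of an arc of an initial path does not lie on any $P'_i$. Indeed, $x$ is reached from a source by a path which avoids $S$. If $x$ were on $P'_i$, it would come strictly after $p_i$, and by continuing along $P_i$ we could cross $I_1$ without meeting $S$. Symmetrically, the head of an arc of a final path does not lie on any $P'_i$.

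{\em The new code.} Define $c'$ as follows.
\begin{itemize}
	\item On the arcs of initial and final paths, $c'$ agrees with $c$.

	\item If $2 \le t \le L-1$ and $T_t$ is diagonal, the first arc of $P'_i$ in $I_t$ receives the coefficient $(T_t)_{ii}$.

	\item If $2 \le t \le L-1$ and $T_t$ is the addition $x_j \gets x_j + \lambda x_i$, one bridge from $i$ to $j$ in $I_t$ receives coefficients with product $\lambda$.

	\item The remaining arcs of the paths $P'_i$ receive $1$, and all other arcs receive $0$.
\end{itemize}
These rules do not conflict, by the claim and because initial paths end in $I_1$ while final paths start in $I_L$. The matrices $M_{\mathrm{ini}}$ and $M_{\mathrm{fin}}$ are the same for $c'$ as for $c$. By the claim, a path of nonzero weight from $p_i$ to $p'_j$ follows $P'_i$ until the end of $I_1$, and follows $P'_j$ from the start of $I_L$. In between, each $I_t$ applies $T_t$ to the symbols carried by the $k$ paths. Hence $T$ is unchanged as well, and $c'$ has transfer matrix $M$ by (\ref{eq:factor}).

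However, the support of $c'$ in $I_2$ consists of disjoint paths, whereas $I_2$ contains two arcs with a common head. Thus $c'$ vanishes on an arc, which is the desired contradiction.
\end{IEEEproof}

\section{Digraphs of large minimum degree} \label{sec:degree}

\subsection{Representations}

A {\em system} on $V$ is a family of sets $K_v \subseteq V \backslash v$, one for each $v \in V$. A {\em representation} of the system in $\F_q^m$ is a family of vectors $a_v \in \F_q^m$ such that
$$
	a_v \notin \langle a_u : u \in K_v \rangle \quad \mbox{for all } v \in V.
$$
The following is the usual description of a linear index code.

\begin{lemma} \label{lem:index}
Let $D$ be loopless and let $K_v = V \backslash (v^- \cup v)$. If this system has a representation in $\F_q^m$, then $\glin(D,q) \ge n-m$.
\end{lemma}

\begin{IEEEproof}
Choose linear forms $b_v$ with $b_v(a_v) = 1$ and $b_v(a_u) = 0$ for all $u \in K_v$. The protocol whose coordinate $v$ is $-\sum_{u \in v^-} b_v(a_u) x_u$ fixes every $x$ such that $\sum_{u \in V} x_u a_u = 0$.
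\end{IEEEproof}

We give two constructions of representations. The first chooses one vector at a time, and the second one coordinate at a time.

\begin{lemma} \label{lem:columns}
A system with $|K_v| \le m-1$ for all $v$ has a representation in $\F_q^m$ if $q \ge m$, and also if $q = 2$ and $m = 3$.
\end{lemma}

\begin{IEEEproof}
We use induction on $n$. Suppose that some vertex $v$ lies in at most $q-1$ of the sets $K_w$, and represent the system $(K_w \backslash v)$ on $V \backslash v$. Choose $a_v$ outside $\langle a_u : u \in K_v \rangle$, and outside $\langle a_u : u \in (K_w \cup w) \backslash v \rangle$ for each $w$ such that $v \in K_w$. This is possible, since these are at most $q$ proper subspaces. An expression of $a_w$ in terms of the vectors on $K_w$ must involve $a_v$ by induction, and this is excluded by our choice. We thus obtain a representation.

On average, a vertex lies in at most $m-1$ sets, so such a vertex exists if $q \ge m$. If $q=2$, $m=3$ and there is no such vertex, then every set has two elements and every vertex lies in two sets. The graph in which each $v$ is joined to $K_v$ then has maximum degree at most four, and we may treat its components separately. For a $4$-colourable component, use the vectors $e_1$, $e_2$, $e_3$, $e_1 + e_2 + e_3$ as colours; any three of them are independent. Any other component is $K_5$ by Brooks's theorem, and the system orients it as a regular tournament. There is only one such tournament, so we may label the vertices by $\mathbb{Z}_5$ in such a way that $K_v = \{v-1,v-2\}$. We then use the sequence $e_1$, $e_2$, $e_3$, $e_1 + e_2$, $e_2 + e_3$, in which any three cyclically consecutive vectors are independent.
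\end{IEEEproof}

\begin{lemma} \label{lem:rows}
A system with $|K_v| = m-1$ for all $v$ has a representation in $\F_q^m$ if $q \ge n - m + 1$.
\end{lemma}

\begin{IEEEproof}
For each $v$, let $t_v$ be the row vector indexed by $V$ with zeros on $K_v$ and new indeterminates over $\F_q$ elsewhere. For $U \subseteq V$, let $H_U$ be the matrix with rows $t_v$, $v \in U$, and let $\rho_U(X)$ be the rank of its columns in $X$. We say that $U$ {\em serves} $w$ if $\rho_U(K_w \cup w) > \rho_U(K_w)$. Any set serves its own elements, and a vertex remains served when $U$ grows.

We first find a set of size $m$ which serves all vertices. Start from $U = \emptyset$ and repeatedly add a vertex which is not yet served. We claim that, throughout this process,
\begin{equation} \label{eq:invariant}
	\rho_U(K_w) = |U| \quad \mbox{for every } w \mbox{ not served by } U.
\end{equation}
Suppose this holds for $U$, let $v$ be the next vertex, and let $w$ not be served by $U \cup v$. Consider the kernel of $H_U$ over the field generated by its entries. The vectors of this kernel supported on $K_w \cup w$ form a space of dimension $m - |U|$, while those supported on $K_v$ form a space of dimension $m - 1 - |U|$. Hence some vector $y$ in the first space is not supported on $K_v$. Since the indeterminates in $t_v$ are new, $t_v y \ne 0$. Therefore $\rho_{U \cup v}(K_w) = \rho_{U \cup v}(K_w \cup w) = |U| + 1$, which proves (\ref{eq:invariant}). As $|K_w| = m-1$, all vertices are served after at most $m$ steps. We then enlarge $U$, if necessary, so that $|U| = m$.

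For each of the $n-m$ vertices $w \notin U$, choose a nonzero minor $\Delta_w$ of $H_U$, of order $\rho_U(K_w \cup w)$, with columns in $K_w \cup w$. We now give values in $\F_q$ to the rows $t_v$, $v \in U$, one row at a time, so that the entry of $t_v$ in position $v$ is nonzero and no $\Delta_w$ becomes the zero polynomial. Each $\Delta_w$ is either independent of the current row or homogeneous and linear in it. Hence we need to avoid at most $n - m + 1 \le q$ proper subspaces, which is possible.

Let the $a_v$ be the columns of the resulting matrix. For $v \in U$, the row $t_v$ separates $a_v$ from the columns in $K_v$. For $w \notin U$, the rank of the columns in $K_w \cup w$ has been preserved, and the rank of those in $K_w$ has not increased. This is therefore a representation.
\end{IEEEproof}

\begin{theorem} \label{th:degree}
Let $D$ be a digraph on $n$ vertices, all of in-degree at least $\delta$. If $q \ge \min\{\delta + 1, n - \delta\}$, or if $n - \delta \le 3$, then $\glin(D,q) \ge \delta$.
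\end{theorem}

\begin{IEEEproof}
We use induction on $\delta$, the case $\delta = 0$ being trivial. If there is a loop on $v$, then $v$ can copy its own symbol and $\glin(D,q) \ge 1 + \glin(D - v,q)$. The hypothesis holds for $D - v$ with parameters $n-1$ and $\delta - 1$, so we are done. If $D$ is loopless, delete arcs until all in-degrees are equal to $\delta$. The system in Lemma \ref{lem:index} then satisfies $|K_v| = m-1$ for $m = n - \delta$, and Lemma \ref{lem:columns} or Lemma \ref{lem:rows} applies.
\end{IEEEproof}

\subsection{Minimum degree equal to the rank}

Suppose now that $\delta = r \ge 1$. Form the network of $D$, and delete arcs until every vertex other than a source has exactly $r$ in-neighbours. Removing the destinations leaves an {\em $r$-graph}, by which we mean an acyclic digraph with $r$ sources in which every other vertex has exactly $r$ in-neighbours. We still call these other vertices intermediate.

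An {\em assignment} on an $r$-graph $G$ gives a nonzero vector $\phi(v) \in \F_q^r$ to each vertex, such that the sources receive the standard basis and $\phi(v) \in \langle \phi(v^-) \rangle$ for every intermediate $v$. A family of sets of vertices, each of size at most $r$, is {\em feasible} if some assignment gives linearly independent vectors to the elements of each set. If the in-neighbourhoods of the $r$ destinations form a feasible family, then every destination can recover all the messages, and $q \in \Sp(D)$.

The next lemma is the argument of \cite{JSC+05} in our setting.

\begin{lemma} \label{lem:replace}
Let $z$ be an intermediate vertex of $G$ with no out-neighbours, which lies in at most $q$ sets of a family. In each set $X$ containing $z$, replace $z$ by an element of $z^- \backslash X$. If the new family is feasible in $G - z$, then the original family is feasible in $G$. Consequently, every family of at most $q$ sets is feasible.
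\end{lemma}

\begin{IEEEproof}
The replacement exists because $|X \backslash z| < r$. For an assignment which suits the new family, each $\langle \phi(X \backslash z) \rangle$ meets $\langle \phi(z^-) \rangle$ in a proper subspace of the latter. Choose a nonzero $\phi(z) \in \langle \phi(z^-) \rangle$ outside these subspaces. The last claim follows by induction on the number of intermediate vertices, since any set of sources is independent.
\end{IEEEproof}

In dimension three over the binary field, we can handle one more set. The proof is given in the Appendix.

\begin{lemma} \label{lem:three}
If $r = 3$ and $q = 2$, then every family of three triples is feasible.
\end{lemma}

\begin{theorem} \label{th:rank}
Let $D$ be a digraph on $n$ vertices whose minimum in-degree is equal to its rank $r$. Then $D$ is linearly solvable over $\F_q$ for every prime power $q \ge \min\{r, n-r\}$. If $\min\{r,n-r\} \le 3$, then $D$ is linearly solvable over all finite fields, and hence solvable over all alphabets.
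\end{theorem}

\begin{IEEEproof}
The case $r=0$ is trivial. Theorem \ref{th:degree} covers the cases $q \ge n-r$ and $n - r \le 3$, and Lemma \ref{lem:replace} covers the case $q \ge r$. The only remaining case is $r=3$, $q=2$, which follows from Lemma \ref{lem:three}.
\end{IEEEproof}

Theorem \ref{th:rank} cannot be obtained by delivering all the messages to all the destinations. This is shown by the following adaptation of the standard lower bound on the field size for multicast \cite{FRT03, LL04}.

\begin{example} \label{ex:multicast}
Let $q$ be a prime power and $r = \binom{q+2}{2}$. Take $q$ intermediate vertices, each with all the sources as in-neighbours, and let $Y$ consist of these vertices together with $s_1$ and $s_2$. Give each destination the in-neighbours $s_3,\ldots,s_r$ and a different pair of elements of $Y$. The corresponding digraph has minimum in-degree $r$, rank $r$, and $n - r = q$. It is therefore linearly solvable over $\F_q$, although $q < \sqrt{2r}$. On the other hand, suppose that a code over $\F_q$ let every destination recover all the messages. Modulo the vectors of $s_3,\ldots,s_r$, the elements of $Y$ would then give $q+2$ pairwise independent vectors in $\F_q^2$, which is impossible.
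\end{example}

We know of no digraph and no prime power $q$ with $\glin(D,q) < \delta$, and we leave open whether the conditions on $q$ in Theorems \ref{th:degree} and \ref{th:rank} can be removed altogether. By Example \ref{ex:multicast}, a proof would have to use the fact that each destination requests only one message.

\appendix

\subsection{Proof of Lemma \ref{lem:three}}

Throughout this appendix, $r=3$ and $q=2$. A {\em plane} is a two-dimensional subspace of $\F_2^3$. It contains three of the seven nonzero vectors, and two planes together contain at most five. We order the vertices of $G$ topologically, with the sources first. We begin with an auxiliary statement.

\begin{lemma} \label{lem:pairs}
Every family consisting of at most one triple and at most three pairs is feasible.
\end{lemma}

\begin{IEEEproof}
We use induction on the number of intermediate vertices. Let $z$ be the last one. If $z$ lies in at most two sets, we apply Lemma \ref{lem:replace}. Otherwise, remove $z$ from all the sets, discard the resulting singletons, and add the triple $z^-$. If $z$ was in the triple, then it was also in at least two pairs, so the new family has one triple and at most two pairs. If not, then $z$ was in three pairs, and the new family consists of at most two triples. In both cases the new family is feasible in $G - z$, by induction or by Lemma \ref{lem:replace}. Since $\phi(z^-)$ is a basis, we may choose $\phi(z)$ freely. It has to avoid at most one plane and three other vectors, which leaves at least one nonzero vector.
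\end{IEEEproof}

We can now prove Lemma \ref{lem:three}.

\begin{IEEEproof}
We use induction on the number of intermediate vertices. Let $X_1$, $X_2$, $X_3$ be the triples. By Lemma \ref{lem:replace}, we may assume that they are distinct, and that every intermediate vertex without out-neighbours lies in all three. Let $z$ be the last vertex and let $Y_i := X_i \backslash z$. For any vertex $u \ne z$, let $\mu(u)$ be the number of pairs $Y_i$ which contain $u$.

Suppose first that $\mu(u) \in \{0,2\}$ for some $u \in z^-$. Replace $z$ by $u$ in each $X_i$ which does not contain $u$, and by any element of $z^- \backslash X_i$ in the others. By induction, some assignment $\phi$ on $G - z$ suits the new triples. Let $\ell_i$ be the linear form with kernel $\langle \phi(Y_i) \rangle$; it is nonzero on $W := \langle \phi(z^-) \rangle$. We need a vector of $W$ on which all three forms are equal to $1$. If $\mu(u) = 0$, we take $\phi(u)$. If $\mu(u) = 2$, then without loss the forms take the values $(0,0,1)$ on $\phi(u)$. There is some $x \in W$ with $\ell_1(x) = \ell_2(x) = 1$, and we take either $x$ or $x + \phi(u)$.

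We may therefore assume that $\mu(u) \in \{1,3\}$ for all $u \in z^-$. Then $z$ is not the only intermediate vertex, for otherwise the $Y_i$ would be the three pairs of sources and $\mu$ would be equal to $2$ on $z^-$. Let $w$ be the vertex immediately before $z$. If $w \notin z^-$, then $w$ has no out-neighbours and $\mu(w) = 3$. Hence there are two cases.

{\em Case 1: $\mu(w) = 3$.} Write $Y_i = \{w, y_i\}$. Since $z^- \subseteq \{w,y_1,y_2,y_3\}$, we may assume that $y_1, y_2 \in z^-$. By Lemma \ref{lem:replace}, there is an assignment on $G - \{w,z\}$ which makes both $w^-$ and $\{y_1,y_2,y_3\}$ into bases. Let
$$
	\phi(w) := \phi(y_1) + \phi(y_3), \qquad \phi(z) := \phi(y_1) + \phi(y_2).
$$
These two vectors span a plane which contains no $\phi(y_i)$, as required.

{\em Case 2: $\mu(w) = 1$ and $w \in z^-$.} Without loss, write $Y_1 = \{w,y\}$ and $z^- = \{w,u,u'\}$. By Lemma \ref{lem:pairs}, there is an assignment on $G - \{w,z\}$ which makes $w^-$, $Y_2$, $Y_3$ and $\{u,u'\}$ independent. At least two vectors lie outside the planes $\langle \phi(Y_2) \rangle$ and $\langle \phi(Y_3) \rangle$; let $\phi(z)$ be one of them, different from $\phi(y)$. Then choose $\phi(w)$ outside the planes $\langle \phi(z), \phi(y) \rangle$ and $\langle \phi(u), \phi(u') \rangle$. Both $w^-$ and $z^-$ now carry bases, so $\phi$ is an assignment on $G$, and all three triples are independent.
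\end{IEEEproof}

\end{document}
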